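\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\HH}{\textup{(H/P$\to$H/P)}}
\newcommand{\HP}{\textup{(H$\to$P)}}

\begin{document}

\title[A short proof of the David extension theorem]{A short proof of the David extension theorem for circle conjugacies}
\author{Claude}
\date{Autonomous unpublished manuscript}

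\begin{abstract}
Lyubich, Merenkov, Mukherjee, and Ntalampekos proved that a conjugacy between two expansive piecewise analytic coverings of the circle extends to a David homeomorphism of the disk, under conditions that allow hyperbolic periodic points to become parabolic. We give a short, self-contained proof. A single stopping time reduces the distortion of the conjugacy to that of an explicit measure, and the resulting estimate is inserted directly into the Beurling--Ahlfors formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Backward orbits approach a repelling cycle at an exponential rate and a parabolic cycle at a polynomial rate. Topology does not see this difference, but a conjugacy that matches the two kinds of cycles cannot be quasiconformal. David homeomorphisms \cite{Dav88}, whose dilatation is exponentially integrable rather than bounded, are flexible enough to absorb it. They have served as a bridge from hyperbolic to parabolic conformal dynamics since the work of Ha\"issinsky \cite{Hai98}.

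A general source of such homeomorphisms is the extension theorem of Lyubich, Merenkov, Mukherjee, and Ntalampekos \cite{LMMN25}, on which their results about welding, mating, and removability rest. In its most common form it reads as follows; the terminology is explained in Sections~\ref{sec:expansive} and~\ref{sec:main}.

\begin{thmx}[David extension, symmetric case]\label{thm:intro}
Let $f,g$ be expansive coverings of $\Sph$ with Markov partitions satisfying \ref{C1} and \ref{C2}, and let $h$ be an orientation-preserving conjugacy from $f$ to $g$ that matches the partitions. Suppose that every periodic partition point is symmetrically hyperbolic or symmetrically parabolic, and that $h$ sends the parabolic ones to parabolic ones. Then $h$ has a David extension to $\D$. If $h$ also sends the hyperbolic ones to hyperbolic ones, then it has a quasiconformal extension.
\end{thmx}

We prove the full result, Theorem~\ref{thm:main}, in which the two sides of a periodic point may behave differently.

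Let us recall the earlier work. The conjugacy between $\bar z^2$ and the reflection map of an ideal triangle was treated by arithmetic methods in \cite{LLMM23}. The general proof in \cite[\S4.2]{LMMN25} follows an arc through the successive refinements of the Markov partition and enlarges it by the dynamics. It then distinguishes whether the enlarged arc contains a partition point or lies on one side of it, and in each situation it treats three combinations of types. The outcome is a logarithmic bound for the symmetric distortion of $h$, which is turned into an extension by a theorem of Chen, Chen, and He \cite{CCH96} and Zakeri \cite{Zak08}; see \cite{KN22} for a sharper criterion. Luo and Ntalampekos \cite{LN24} extended the result to piecewise quasiconformal maps, a setting that we do not consider. Recent applications can be found in \cite{LMM26}.

We keep the outline of \cite{LMMN25}: Koebe's theorem, the asymptotics of orbits near a fixed point, and Sullivan's principle of the conformal elevator. Cutting a neighborhood of a neutral point into fundamental domains is also a standard device; compare \cite{ADU93}. The simplification comes from three changes.
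\begin{enumerate}[(1)]
\item We stop the elevator one step after the \emph{last} visit of the arc to a fixed compact set. No words, levels, or refined partitions are needed.
\item At that moment the length of $h(E)$, for every subarc $E$ of definite relative size, is comparable to $\nu(E)$ for one explicit measure $\nu$. The one-sided and two-sided situations become the same, and the case analysis reduces to three lines in Lemma~\ref{lem:tiles}.
\item We estimate quarters of an arc instead of halves. This costs nothing, and the dilatation of the Beurling--Ahlfors extension \cite{BA56} can then be read off from its derivative, without the criteria of \cite{CCH96,Zak08,KN22}.
\end{enumerate}

One hypothesis requires a comment. We take the extensions of the branches across the partition points to have non-zero derivative. This is used, though not stated, in \cite{LMMN25}, and the theorem is false without it; see Remark~\ref{rem:hyp} and Example~\ref{ex:critical}.

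\section{Preliminaries on David homeomorphisms}\label{sec:david}

\subsection{Definitions and notation}
An orientation-preserving homeomorphism $H$ of $\D$ of class $W^{1,1}_{\mathrm{loc}}$ is a \emph{David map} if its dilatation $K_H=\|DH\|^2/J_H$ satisfies $\int_\D e^{pK_H}<\infty$ for some $p>0$. It is \emph{quasiconformal} if $K_H$ is bounded.

We identify $\Sph$ with $\R/\Z$ by $x\mapsto e^{2\pi ix}$, and use the same letter for a circle map and for its lift to $\R$. A \emph{periodic set} is a subset of $\R$ invariant under integer translations. Intervals are compact and non-degenerate, and $|T|$ is the length of $T$. A circle homeomorphism is \emph{quasisymmetric} if adjacent intervals of equal length have images of uniformly comparable length.

We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. The constant $C$ may depend on the maps involved and on a parameter $c$, when one is present, but not on points, intervals, or numbers of iterations. Throughout, $\Lambda$ is one of the two functions
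\[
\Lambda(t)=1\qquad\text{or}\qquad \Lambda(t)=\log(e+1/t).
\]
In both cases $t\gtrsim s$ implies $\Lambda(t)\lesssim\Lambda(s)$.

\subsection{The Beurling--Ahlfors extension}
The derivative computation in the next proof is that of \cite{BA56}; see also \cite[\S2.1]{KN22}.

\begin{prop}[Extension criterion]\label{prop:BA}
Let $h$ be an increasing homeomorphism of $\R$ with $h(x+1)=h(x)+1$. Suppose that
\begin{equation}\label{eq:quarter}
|h(T)|\lesssim \Lambda(|T|)\,|h(E)|\qquad\text{for all intervals $E\subset T$ with $|E|\ge |T|/4$.}
\end{equation}
Then the circle map $h$ extends to a homeomorphism $\widetilde h$ of $\overline\D$ that is a David map in $\D$, with $K_{\widetilde h}(\zeta)\lesssim\Lambda(1-|\zeta|)$. If $\Lambda=1$, then $\widetilde h$ is quasiconformal in $\D$ and $h$ is quasisymmetric.
\end{prop}

\begin{proof}
For $x\in\R$ and $y>0$ put
\[
\alpha=\frac1y\int_x^{x+y}h(t)\,dt,\qquad \beta=\frac1y\int_{x-y}^{x}h(t)\,dt,\qquad H(x+iy)=\frac{1+i}2(\alpha-i\beta).
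\]
The derivative of $(\alpha,-\beta)$ is $\frac1y\left(\begin{smallmatrix}A&A'\\-B&B'\end{smallmatrix}\right)$, where
\begin{align*}
A&=h(x+y)-h(x), & A'&=h(x+y)-\alpha,\\
B&=h(x)-h(x-y), & B'&=\beta-h(x-y).
\end{align*}
Since $0<A'<A$ and $0<B'<B$, the Jacobian is positive. Moreover, $H$ maps the upper half-plane into itself, has boundary values $h$, and satisfies $H(x+iy)=x+iy/2+O(1)$. Thus $H$ is a proper local diffeomorphism of the half-plane, and hence a diffeomorphism.

Let $T=[x-y,x+y]$, and let $E_-$ and $E_+$ be its first and last quarters. Monotonicity of $h$ gives $A'\ge|h(E_+)|/2$ and $B'\ge |h(E_-)|/2$. Therefore
\[
K_H\le\frac{A^2+A'^2+B^2+B'^2}{AB'+A'B}\le\frac{2(A+B)}{\min\{A',B'\}}\le\frac{4|h(T)|}{\min|h(E_\pm)|}\lesssim\Lambda(y).
\]

As $H(z+1)=H(z)+1$, the map $H$ descends under $\zeta=e^{2\pi iz}$ to a homeomorphism $\widetilde h$ of $\overline\D$ fixing $0$. Since $2\pi y\ge1-|\zeta|$, we get $K_{\widetilde h}(\zeta)\lesssim\Lambda(1-|\zeta|)$. The origin is a removable point, because the dilatation is bounded near it. Finally, $e^{pK_{\widetilde h}}\lesssim(1-|\zeta|)^{-1/2}$ for small $p$, and this is integrable. The assertions for $\Lambda=1$ follow from the bound on $K_{\widetilde h}$ and from \eqref{eq:quarter}.
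\end{proof}

\section{Expansive coverings and their conjugacies}\label{sec:expansive}

A covering $f$ of $\Sph$ is \emph{expansive} if there is $\delta>0$ such that the forward orbits of any two distinct points are at some time more than $\delta$ apart. Its lift is a homeomorphism of $\R$ with $f(x+1)=f(x)+d$ for an integer $d\neq0$. We write $f^n$, $n\in\Z$, for the iterates of the lift. The two lemmas of this section are standard, and we include their proofs for completeness.

\begin{lemma}[Growth of intervals]\label{lem:growth}
If $f$ is expansive, then $|f^n(T)|\to\infty$ as $n\to\infty$ for every interval $T$.
\end{lemma}

\begin{proof}
Every interval has a forward image, possibly itself, of length greater than $\delta$. For an interval of length exactly $\delta$ this takes at least one step and, by compactness of the circle, at most $m$ steps, where $m$ is independent of the interval. So once an image of $T$ has length at least $\delta$, this recurs at least every $m$ steps. Since $f,\dots,f^m$ are uniformly continuous, $\liminf|f^n(T)|\ge\delta'$ for some $\delta'>0$ independent of $T$. Cutting $T$ into $M$ pieces gives $\liminf|f^n(T)|\ge M\delta'$ for every $M$.
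\end{proof}

In particular, no interval is mapped into itself by $f$. Hence, if an increasing lift $f$ fixes a point $a$, then $|f(x)-a|>|x-a|$ for $x\ne a$, and $f^{-n}(x)\to a$ monotonically. The same holds for the iterates of $f$, which are also expansive.

\begin{definition}
Points $a_0,\dots,a_r\in\Sph$, $r\geq1$, listed in positive cyclic order, form a \emph{Markov partition} for $f$ if $f$ maps $\{a_0,\dots,a_r\}$ into itself and is injective on each open arc $A_k$ from $a_k$ to $a_{k+1}$, where $a_{r+1}=a_0$.
\end{definition}

\begin{lemma}[Conjugacy]\label{lem:conjugacy}
Let $f,g$ be expansive coverings with the same orientation and with Markov partitions $a_0,\dots,a_r$ and $b_0,\dots,b_r$. If the map $h(a_k)=b_k$ conjugates $f$ to $g$ on $\{a_0,\dots,a_r\}$, then it extends to an orientation-preserving conjugacy of the circle. The lifts can be chosen so that $h\circ f=g\circ h$ on $\R$.
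\end{lemma}

\begin{proof}
Lift the partitions to increasing sequences $F=\{a_k\}_{k\in\Z}$ and $G=\{b_k\}_{k\in\Z}$, and write $f(a_k)=a_{\tau(k)}$ and $g(b_k)=b_{\tau'(k)}$. By assumption, $\tau\equiv\tau'$ modulo $r+1$, and we choose the lift of $g$ so that $\tau(0)=\tau'(0)$. By injectivity on the arcs, the increments of $\tau$ and $\tau'$ all lie in $\{1,\dots,r+1\}$ or all lie in $\{-1,\dots,-r-1\}$. Hence $\tau=\tau'$. Thus $f$ and $g$ have the same degree, and $h\circ f=g\circ h$ on $F$.

The increasing bijections $g^{-n}\circ h\circ f^n\colon f^{-n}(F)\to g^{-n}(G)$ therefore extend one another and commute with $x\mapsto x+1$. By Lemma~\ref{lem:growth}, the union of their domains and the union of their ranges are dense. So they extend to a homeomorphism of $\R$, which is the required conjugacy.
\end{proof}

\section{David extensions of dynamical conjugacies}\label{sec:main}

\subsection{Analytic Markov partitions and the main theorem}
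We impose two conditions on an expansive covering $f$ and its Markov partition.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} Each $f|_{A_k}$ extends to a conformal map $\phi_k\colon U_k\to V_k$ between open subsets of $\C$, where $U_k\supset A_k$. Moreover, $U_j\subset V_k$ whenever $A_j\subset f(A_k)$.
\item\label{C2} Each $f|_{A_k}$ extends conformally to a neighborhood of either endpoint of $A_k$.
\end{enumerate}

Let $a$ be a periodic partition point, and consider the first iterate of $f$ that fixes $a$ and preserves orientation. On each side $a^\pm$ of $a$, this iterate is analytic up to $a$ by \ref{C2}, and repelling by Section~\ref{sec:expansive}. So, in terms of the distance $t$ to $a$, it has one of the forms
\begin{equation}\label{eq:germs}
t\mapsto\lambda t+O(t^2)\quad(\lambda>1),\qquad\quad t\mapsto t+\gamma t^{N+1}+O(t^{N+2})\quad(\gamma>0,\ N\ge1).
\end{equation}
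In the first case $a^\pm$ is \emph{hyperbolic} and we put $\lambda(a^\pm)=\lambda$. In the second case $a^\pm$ is \emph{parabolic} and we put $N(a^\pm)=N$. The point $a$ is \emph{symmetrically} hyperbolic or parabolic if its two sides have that type, with the same $\lambda$ or $N$.

\begin{theorem}[{\cite[Theorem 4.10]{LMMN25}}]\label{thm:main}
Let $f,g$ be expansive coverings of $\Sph$ with the same orientation, and let $a_0,\dots,a_r$ and $b_0,\dots,b_r$ be Markov partitions for $f$ and $g$ satisfying \ref{C1} and \ref{C2}. Suppose that $h(a_k)=b_k$ conjugates $f$ to $g$ on $\{a_0,\dots,a_r\}$. Suppose also that each periodic partition point $a$ of $f$, together with $b=h(a)$, satisfies one of the following conditions.
\begin{enumerate}[leftmargin=7em]
\item[\HH] There is $\mu=\mu(a)>0$ such that, for each choice of sign, either $a^\pm$ and $b^\pm$ are hyperbolic with $\lambda(b^\pm)=\lambda(a^\pm)^\mu$, or they are parabolic with $N(b^\pm)=N(a^\pm)/\mu$.
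\item[\HP] Both $a^+$ and $a^-$ are hyperbolic, and $b$ is symmetrically parabolic.
\end{enumerate}
Then $h$ extends to a homeomorphism $\widetilde h$ of $\overline\D$ that conjugates $f$ to $g$ on $\Sph$ and is a David map in $\D$. If \HP\ never occurs, then $\widetilde h$ is quasiconformal in $\D$ and quasisymmetric on $\Sph$.
\end{theorem}

Theorem~\ref{thm:intro} is a special case.

\begin{remark}\label{rem:hyp}
In \cite{LMMN25}, condition \HP\ also requires $\lambda(a^+)=\lambda(a^-)$, which we do not need. Condition \ref{C2} is worded there in terms of holomorphic extensions. That their derivatives do not vanish is automatic at periodic points. At strictly preperiodic points it is used in the proof of the hyperbolic estimates in \cite[\S4.2]{LMMN25}, where the branches are taken to be bi-Lipschitz. Example~\ref{ex:critical} shows that it cannot be omitted.
\end{remark}

From now on we work on $\R$, with the conjugacy $h$ of Lemma~\ref{lem:conjugacy}. We take $\Lambda=1$ if \HP\ never occurs, and $\Lambda(t)=\log(e+1/t)$ otherwise. By Proposition~\ref{prop:BA}, it suffices to prove \eqref{eq:quarter}.

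\subsection{Reduction to fixed points}
Let $F\subset\R$ be the lift of the partition of $f$, and let $P\subset F$ be the lift of the set of its periodic points. For $q=2\,(r+1)!$ the map $f^q$ is increasing, fixes each point of $P$ modulo $1$, and sends $F$ into $P$.

A homeomorphism $\psi$ has \emph{distortion at most $C$} on an interval $T$ if
\[
C^{-1}\frac{|E|}{|T|}\le\frac{|\psi(E)|}{|\psi(T)|}\le C\frac{|E|}{|T|}\qquad\text{for all intervals }E\subset T.
\]
Such bounds pass to inverses and multiply under composition. By \ref{C1} and \ref{C2}, the map $f$ is bi-Lipschitz on $\R$, so $f$ and $f^{-1}$ have bounded distortion on all intervals.

We use Koebe's theorem in the following form \cite[\S1.3]{Pom92}: if $L$ is a compact subset of a domain $U\subset\C$, then $\max_L|\psi'|\le C(L,U)\min_L|\psi'|$ for every conformal map $\psi\colon U\to\C$.

\begin{lemma}[Bounded distortion]\label{lem:koebe}
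Let $Y$ be a closed periodic set disjoint from $P$. Then the maps $f^{-n}$, $n\ge0$, have uniformly bounded distortion on the intervals contained in $Y$. The same holds for the maps $g^{-n}$ and the set $h(Y)$.
\end{lemma}

\begin{proof}
Let $I$ be a component of $\R\setminus F$, lying over $A_j$. Since $f(F)\subset F$, the set $f^{-1}(I)$ is contained in a component of $\R\setminus F$, lying over some $A_k$ with $A_j\subset f(A_k)$. By \ref{C1}, $f^{-1}|_I$ is a lift of the restriction to $A_j$ of the conformal map $\phi_k^{-1}\colon U_j\to U_k$. By induction, $f^{-n}|_I$ is a lift of the restriction to $A_j$ of a conformal map $U_j\to\C$. If $Y$ is disjoint from $F$, then it projects into a union of compact arcs $L_j\subset A_j$, and Koebe's theorem gives the claim.

In general, $f^{-q}(Y)$ is a closed periodic set disjoint from $F$, and $f^{-1},\dots,f^{-q}$ are bi-Lipschitz. The claim for $Y$ follows from that for $f^{-q}(Y)$. The proof for $g$ is the same.
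\end{proof}

We now \emph{replace $f$ and $g$ by $f^q$ and $g^q$}. This does not change $h$ or the numbers $N$, and it raises $\lambda(a^\pm)$ and $\lambda(b^\pm)$ to the same power. So \HH\ and \HP\ are preserved, as are the bi-Lipschitz property and Lemmas~\ref{lem:growth} and~\ref{lem:koebe}. The Markov partition plays no further role. For $a\in P$, let
\[
f_a=f-f(a)+a
\]
be the lift that fixes $a$. On each side of $a$ it has one of the forms \eqref{eq:germs}, and $f_a^n-f^n$ is an integer constant for each $n\geq0$.

\subsection{Local estimates and the model measure}
Fix $\varepsilon>0$ so that distinct points of $P$ are more than $5\varepsilon$ apart. The points
\[
f_a^{-n}(a\pm\varepsilon),\qquad a\in P,\quad n\ge0,
\]
cut $\R\setminus P$ into intervals, which we call \emph{tiles}. The tile between $f_a^{-n}(a\pm\varepsilon)$ and $f_a^{-n+1}(a\pm\varepsilon)$ has \emph{depth} $n\ge1$, and the remaining tiles have depth $0$. Modulo $1$ there are finitely many tiles of each depth. Each tile is adjacent to two others, and the tiles accumulate at every point of $P$ from both sides. A \emph{double tile} is a union of two adjacent tiles. Let $X$ be the union of the tiles of depth at most $2$; it is a closed periodic set disjoint from $P$. The construction gives the following properties.
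\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} An interval that contains no tile is contained in a double tile.
\item\label{T2} If an interval $T$ contains a tile, then each tile that meets $T$ is contained in $T$ or is adjacent to a tile contained in $T$.
\item\label{T3} Each double tile is mapped by some $f^n$, $n\ge0$, onto a double tile in $X$.
\end{enumerate}
For \ref{T3}, note that $f_a$ lowers by one the depth of each tile of depth at least $2$ near $a$.

For $a\in P$ and $0<t\le1/2$, define
\[
w_a(t)=\begin{cases} t^{\mu-1}&\text{in case \HH},\\[2pt] t^{-1}\bigl(\log(1/t)\bigr)^{-1-1/N(b^\pm)}&\text{in case \HP}.\end{cases}
\]
The purpose of the two conditions in Theorem~\ref{thm:main} is that one function $w_a$ serves both sides of $a$. Observe that $w_a(t)\simeq w_a(s)$ when $t\simeq s$, and that direct integration gives
\begin{equation}\label{eq:integral}
\int_0^sw_a(t)\,dt\lesssim\Lambda(s)\,s\,w_a(s).
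\end{equation}
For $x\notin P$, put $w(x)=w_a(|x-a|)$, where $a$ is the point of $P$ nearest to $x$ (the left one in case of a tie). The \emph{model measure} is $d\nu=w(x)\,dx$.

\begin{lemma}[Distortion of the model]\label{lem:model}
Let $c>0$. If $E\subset T$ are intervals with $|E|\ge c|T|$, then $\nu(T)\lesssim\Lambda(|T|)\,\nu(E)$.
\end{lemma}

\begin{proof}
If $|T|\ge\varepsilon$, then $\nu(T)\simeq|T|\simeq\nu(E)$, since $w$ is positive, periodic, and locally integrable. If $T$ is at distance at least $\varepsilon$ from $P$, then $w\simeq1$ on $T$. So we may assume that $T$ lies within $2\varepsilon$ of a point $a\in P$. Let $s=\max_{x\in T}|x-a|$, so that $|T|\le2s$. If $|T|\le s/2$, then $w\simeq w_a(s)$ on $T$, and we are done. Otherwise $|E|\ge cs/2$, so at least half of $E$ lies in the set $\{cs/8\le|x-a|\le s\}$, where $w\simeq w_a(s)$. Hence $\nu(E)\gtrsim s\,w_a(s)$, and \eqref{eq:integral} gives
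\[
\nu(T)\le2\int_0^sw_a(t)\,dt\lesssim\Lambda(s)\,\nu(E)\lesssim\Lambda(|T|)\,\nu(E).\qedhere
\]
\end{proof}

\begin{lemma}[Tile estimates]\label{lem:tiles}
Adjacent tiles have comparable lengths, and $w\simeq|h(D)|/|D|$ on each tile $D$. Consequently, $|h(D)|\simeq\nu(D)$, the density $w$ is comparable to a constant on each double tile, and adjacent tiles have comparable $\nu$-measures.
\end{lemma}

\begin{proof}
It suffices to consider the tiles $D_n$ of depth $n\geq1$ on one side of one point $a\in P$. Let $t_n$ be the distance from $a$ to $D_n$, so that $|D_n|=t_{n-1}-t_n$. We apply \eqref{eq:germs} in the usual way (cf.\ \cite[\S\S8,\,10]{Mil06}). If this side is hyperbolic, then $t_{n-1}=\lambda t_n(1+O(t_n))$, so $t_n$ decays geometrically and $\lambda^nt_n$ has a positive limit. If it is parabolic, then $t_n^{-N}-t_{n-1}^{-N}\to\gamma N$ and $|D_n|\simeq t_n^{N+1}$. Thus, in the two cases,
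\begin{equation}\label{eq:sizes}
t_n\simeq|D_n|\simeq\lambda^{-n},\qquad\text{or}\qquad t_n\simeq n^{-1/N}\ \text{ and }\ |D_n|\simeq n^{-1-1/N}.
\end{equation}
In particular, $|D_n|\simeq|D_{n+1}|$, and $w\simeq w_a(t_n)$ on $D_n$.

The map $h\circ f_a\circ h^{-1}$ is the lift of $g$ that fixes $b=h(a)$. So the formulas \eqref{eq:sizes} also hold for the intervals $h(D_n)$, with the type and the constants of the corresponding side of $b$. Dividing, we obtain the following values of $|h(D_n)|/|D_n|$, up to bounded factors:
\begin{align*}
&\text{hyperbolic to hyperbolic:}&&\lambda^{-\mu n}\lambda^{n}\simeq t_n^{\mu-1},\\
&\text{parabolic to parabolic:}&&n^{-1-\mu/N}n^{1+1/N}\simeq t_n^{\mu-1},\\
&\text{hyperbolic to parabolic:}&&n^{-1-1/N(b^\pm)}\lambda^n\simeq t_n^{-1}\bigl(\log(1/t_n)\bigr)^{-1-1/N(b^\pm)}.
\end{align*}
In each case this is $w_a(t_n)$.
\end{proof}

\subsection{The conformal elevator and the proof of Theorem \ref{thm:main}}

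\begin{lemma}[Transport]\label{lem:transport}
Let $E\subset T$ be intervals, let $n\ge0$, and put $E'=f^n(E)$ and $T'=f^n(T)$. Suppose that $n=0$, or $f^n(T)\subset X$, or $f^{n-1}(T)\subset X$. Then
\begin{equation}\label{eq:transport}
\frac{|E'|}{|T'|}\simeq\frac{|E|}{|T|},\qquad\frac{|h(E')|}{|h(T')|}\simeq\frac{|h(E)|}{|h(T)|},\qquad|T'|\gtrsim|T|.
\end{equation}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Since $f$ and $g$ are bi-Lipschitz, we may assume that $T'\subset X$. The first two relations then follow from Lemma~\ref{lem:koebe}, applied to $f^{-n}$ on $T'$ and to $g^{-n}$ on $h(T')$. For the third, let $L$ be the component of $X$ that contains $T'$. Then $|L|\simeq1$ and $|L|<1$, so $|f^{-n}(L)|<1$. By Lemma~\ref{lem:koebe}, $|T|\le|T|/|f^{-n}(L)|\simeq|T'|/|L|\simeq|T'|$.
\end{proof}

\begin{lemma}[Comparison with the model]\label{lem:compare}
Let $c>0$, and let $T$ be an interval that contains a tile. Then $|h(E)|\simeq\nu(E)$ for every interval $E\subset T$ with $|E|\ge c|T|$.
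\end{lemma}

\begin{proof}
Suppose first that $E$ contains a tile. Since $|h(D)|\simeq\nu(D)$ for all tiles $D$, both $|h(E)|$ and $\nu(E)$ lie, up to constant factors, between
\[
\sum_{D\subset E}\nu(D)\qquad\text{and}\qquad\sum_{D\cap E\ne\emptyset}\nu(D).
\]
These two sums are comparable by \ref{T2} and Lemma~\ref{lem:tiles}.

Otherwise, by \ref{T1}, $E$ lies in a double tile $W$. As $W$ meets $T$, property \ref{T2} and Lemma~\ref{lem:tiles} give $|W|\lesssim|T|\lesssim|E|$. By \ref{T3}, some $f^n(W)$ is a double tile in $X$, and modulo $1$ there are only finitely many of those. Lemma~\ref{lem:transport}, applied to $E\subset W$, yields $|f^n(E)|\simeq|f^n(W)|\simeq1$. Since $h^{-1}$ is uniformly continuous, $|h(f^n(E))|\simeq|h(f^n(W))|\simeq1$. Using Lemma~\ref{lem:transport} again, and then Lemma~\ref{lem:tiles}, we get
\[
|h(E)|\simeq|h(W)|\simeq\nu(W)\simeq\nu(E).\qedhere
\]
\end{proof}

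\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E\subset T$ be intervals with $|E|\ge|T|/4$. By Lemma~\ref{lem:growth}, only finitely many forward images of $T$ are contained in $X$. Let $n\ge0$ be the smallest integer such that
\[
f^j(T)\not\subset X\qquad\text{for all }j\ge n,
\]
and put $E'=f^n(E)$ and $T'=f^n(T)$. By minimality, $n=0$ or $f^{n-1}(T)\subset X$, so \eqref{eq:transport} holds. In particular, $|E'|\gtrsim|T'|$.

The interval $T'$ is not contained in a double tile, for otherwise one of its forward images would lie in $X$ by \ref{T3}. By \ref{T1}, it contains a tile. We may therefore apply Lemma~\ref{lem:compare} to $E'$ and to $T'$, and then Lemma~\ref{lem:model}:
\[
\frac{|h(T)|}{|h(E)|}\simeq\frac{|h(T')|}{|h(E')|}\simeq\frac{\nu(T')}{\nu(E')}\lesssim\Lambda(|T'|)\lesssim\Lambda(|T|).
\]
This is \eqref{eq:quarter}, and Proposition~\ref{prop:BA} completes the proof.
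\end{proof}

\subsection{Why critical partition points are excluded}
The following example is not needed for the proof. It shows that both conclusions of Theorem~\ref{thm:main} can fail if the extensions in \ref{C2} are merely holomorphic.

\begin{example}\label{ex:critical}
On $\R/\Z$ let $g(x)=2x$, with partition $\{0,1/2\}$, and let
\[
f(x)=3x\ \text{ on }[0,\tfrac13],\qquad f(x)=\Bigl(\frac{3x-1}2\Bigr)^2\ \text{ on }[\tfrac13,1],
\]
with partition $\{0,1/3\}$. In the coordinate $\sqrt x$ both branches of $f$ have derivative at least $\sqrt3$, so $f$ is expansive. The inverse branches $z/3$ and $(1+2\sqrt z)/3$ of $f$, like those of $g$, map the half-disk $\{|z|<1,\ \operatorname{Re}z>0\}$ conformally into itself. Since $e^{2\pi iz}$ is injective there, \ref{C1} holds. All branches are polynomials. The only periodic partition point is $0$, and it satisfies \HH\ with $\mu=\log2/\log3$.

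Comparing backward orbits as in \eqref{eq:sizes}, we find $|h(x)|\simeq|x|^\mu$ near $0$. The conjugacy relation then gives, for small $t>0$,
\[
h(\tfrac13+t)-\tfrac12\simeq t^{2\mu},\qquad\tfrac12-h(\tfrac13-t)\simeq t^\mu.
\]
So $h$ is not quasisymmetric.

Nor does $h$ have a David extension. Suppose that $H$ is one, written in M\"obius coordinates on the upper half-plane that send the points $1/3$ and $1/2$, respectively, to $0$. For large $S$, consider $Q=\{(s,\theta): S\le s\le2S,\ 0\le\theta\le\pi\}$, and let $u$ be the function $-\log|H(e^{-s+i\theta})|$, truncated so as to take values in $[0,5\mu S]$. Then $u(s,0)-u(s,\pi)=\mu s+O(1)$, so $\int_Q|\nabla u|\gtrsim S^2$. The area formula gives $\int_Q|\nabla u|^2/K_H\lesssim S$. By the Cauchy--Schwarz inequality, $\int_QK_H\gtrsim S^3$. On the other hand, the David condition gives $\int_Qe^{pK_H}\lesssim e^{4S}$, and so $\int_QK_H\lesssim S^2$ by Jensen's inequality. This is a contradiction.
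\end{example}

\end{document}
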